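\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,eucal}

\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\secref}[1]{\S~\ref{#1}}
\nc{\on}{\operatorname}
\nc{\C}{{\mathbb C}}
\nc{\Q}{{\mathbb Q}}
\nc{\Ll}{{\mathcal L}}
\nc{\M}{{\mathcal M}}
\nc{\N}{{\mathfrak N}}
\nc{\K}{{\mathfrak K}}
\nc{\s}{{\mathfrak s}}
\nc{\Kl}{{\mathbb K}}
\nc{\W}{{\mathbb W}}
\nc{\Op}{{\mathcal O}p}
\nc{\sm}{\setminus}
\nc{\ot}{\otimes}
\nc{\boxt}{\boxtimes}
\nc{\XX}{X\times X}
\nc{\Ho}{{\rm H}^0}
\nc{\Pg}{\on{Pic}_X^{g-1}}
\nc{\Ohalf}{\Omega_X^{\frac{1}{2}}}

\begin{document}

\title{Opers and Poles of Szeg\"o Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ben-Zvi and Biswas that, on
the complement of the theta divisor in a generalized Kummer variety,
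the Klein map is finite for every curve and the Wirtinger map is
finite for every Brill--Noether general curve. The residue theorem
forces the Szeg\"o kernel to have a pole along any arc running into the
theta divisor, and orders of poles add under multiplication. This
replaces the compactification by a Hilbert scheme in the original
proof.

We also observe that in rank at least three the Wirtinger oper can
have nonzero subprincipal symbol, and prove that the map remains
finite after projection to $\text{SL}_n$--opers.
\end{abstract}

\maketitle

\section{Introduction.}

Let $X$ be a smooth connected projective curve of genus $g$ over $\C$,
with a chosen theta characteristic $\Ohalf$. Write $\N_X(n)$ for the
moduli space of semistable bundles of rank $n$ and determinant
$\Omega_X^{\frac n2}$, and $\Theta$ for the divisor of bundles having
a nonzero section. The direct sums of line bundles form a closed
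subvariety $\K_X(n)\subset\N_X(n)$, the generalized Kummer variety.

A bundle outside $\Theta$ has a Szeg\"o kernel on $\XX$. Its
determinant defines the {\em Klein map} $\Kl$, and the $n$--jet of the
determinant along the diagonal defines the {\em Wirtinger map} $\W$,
whose values are opers. Ben-Zvi and Biswas \cite{BB} introduced these
maps. They proved that on $\K_X(n)\sm\Theta$ the first is always
finite, and that the second is finite when $X$ is Brill--Noether
general. Our aim is a simpler proof of both statements.

The proof in \cite{BB}, the only earlier one known to us, starts by
resolving the indeterminacy of the maps. The Hilbert scheme of
divisors on $\XX$ is pulled back along a morphism from $\Pg$ to the
Picard scheme of that surface. The fibers of the resulting space over
$\Theta$ are determined using a cohomological result from \cite{BB2}.
The two maps are then extended to a fiber product of such spaces, and
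the preimage of the hyperplane at infinity is identified.

We do not extend the maps, and so need none of these constructions.
Along an arc with parameter $t$, the Szeg\"o kernel of a line bundle is
$t^{-m}$ times a kernel which is regular and nonzero at $t=0$. The
latter has residue $t^m$ on the diagonal. Hence $m\geq0$, and the
residue theorem gives $m>0$ if the arc ends on $\Theta$. A product of
such kernels therefore has a pole as soon as one factor reaches
$\Theta$, which is what the valuative criterion asks for.

Three ideas are kept from \cite{BB}: writing $\Kl$ as a product of
rank one kernels, deducing finiteness from properness (credited there
to M.~Ramachandran), and bounding the order of vanishing on the
diagonal by the Petri condition. The additivity of pole orders is
Gauss's lemma. Our use of the residue theorem is classical, and stands
in for the result of \cite{BB2}, where the behavior of the Szeg\"o
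kernel near $\Theta$ is studied in all ranks. Rescaled limits of
Szeg\"o kernels in one--parameter families also occur in
\cite[\S~2.3]{DN}, at a vanishing theta--null.

One point in the statement needs care. In \cite{BB} the targets of the
two maps are described as spaces of kernels and opers with vanishing
subprincipal symbol. For $n\geq3$ the determinant of the Szeg\"o kernel
does not always satisfy this condition. The argument of \cite{BB} makes
no use of it, and concerns the maps to the ambient spaces of sections.
That is the statement we reprove as \thmref{main}. One can instead
force $\W$ to take values in $\text{SL}_n$--opers, by composing it
with the natural projection. Finiteness of the composite is a stronger
assertion, which the argument of \cite{BB} does not address, and we
obtain it as \thmref{projected}.

In \secref{kernels} we construct the Szeg\"o kernel in families and
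find its pole. In \secref{maps} we define the two maps and prove the
finiteness theorem. The subprincipal symbol is treated in
\secref{thetas} by means of theta functions; nothing in that section
is needed for \thmref{main}.

\section{Kernels and their poles.}\label{kernels}

\subsection{Notations.}
We assume $g\geq1$ and $n\geq2$, since otherwise $\K_X(n)$ is a point.
The theta divisor of $\Pg$ is also written $\Theta$. It is ample, so
$\Pg\sm\Theta$ is affine.

Let $\Delta\subset\XX$ be the diagonal. For a vector bundle $E$ on $X$
put
$$
E^\vee=E^*\ot\Omega_X,\qquad \M(E)=E\boxt E^\vee(\Delta),\qquad
\M_n=\Omega_X^{\frac n2}\boxt\Omega_X^{\frac n2}(n\Delta).
$$
Taking the residue in the second variable identifies $\M(E)|_\Delta$
with $\on{End}E$. For a bundle $E$ on $X\times S$ we use the same
notation relative to $S$, and write $E|_s$ for the bundle over
$s\in S$.

\subsection{The Szeg\"o kernel.}\label{szego}
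Let $S$ be a variety and $E$ a bundle on $X\times S$ such that no
$E|_s$ has any cohomology. By the K\"unneth formula the same holds for
$E|_s\boxt E|_s^\vee$. By base change, all direct images of
$E\boxt E^\vee$ on $S$ then vanish. So in the sequence
$$
0\longrightarrow E\boxt E^\vee\longrightarrow\M(E)
\longrightarrow\on{End}E\longrightarrow0
$$
the identity lifts to a unique global section $\s_E$ of $\M(E)$. When
$S$ is a point, this is by definition the {\em Szeg\"o kernel} of $E$.
In general $\s_E$ restricts to the Szeg\"o kernel of each $E|_s$, so
these kernels vary algebraically.

\subsection{Poles along arcs.}
By an {\em arc} we mean a smooth connected algebraic curve $T$, with a
point $0$ and a regular function $t$ which has a simple zero at $0$
and no other zero.

\subsubsection{Lemma.}\label{pole}
Let $\Ll$ be a family of line bundles of degree $g-1$ on $X$ over an
arc $T$, lying outside $\Theta$ over $T\sm0$. Then
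$$
\s_\Ll\,=\,t^{-m}\sigma,\qquad m\geq0,
$$
where $\sigma$ is a regular section of $\M(\Ll)$ on $\XX\times T$
whose restriction $\sigma(0)$ to $\XX\times0$ is nonzero. If
$\Ll|_0\in\Theta$, then $m>0$.

\subsubsection{Proof.}
Let $-m$ be the order of the rational section $\s_\Ll$ along the prime
divisor $\XX\times0$, and put $\sigma=t^m\s_\Ll$. Then $\sigma$ is
regular and $\sigma(0)\neq0$. Its residue on the diagonal is $t^m$, so
$m\geq0$.

Suppose $m=0$, and let $u\in\Ho(X,\Ll|_0)$. For fixed $x$, the
one--form $\sigma(0)(x,y)\,u(y)$ in the variable $y$ is regular away
from $x$ and has residue $u(x)$ at $x$. The residue theorem gives
$u(x)=0$. Thus $u=0$, and $\Ll|_0\notin\Theta$. \qed

\section{The Klein and Wirtinger maps.}\label{maps}

\subsection{The finiteness theorem.}
For $E\in\N_X(n)\sm\Theta$, the determinant of $\s_E$ is a section of
$\det E\boxt\det(E^\vee)(n\Delta)=\M_n$. This identification does not
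depend on the choice of an isomorphism
$\det E\cong\Omega_X^{\frac n2}$, since a scalar acts inversely on the
two factors.

\subsubsection{Definition.} (\cite{BB})
The Klein and Wirtinger maps on $\N_X(n)\sm\Theta$ are given by
$$
\Kl(E)=\det\s_E\in\Ho(\XX,\M_n),\qquad
\W(E)=\Kl(E)|_{(n+1)\Delta}\in\Gamma(\M_n|_{(n+1)\Delta}).
$$

\subsubsection{}
By \secref{szego}, both are morphisms to finite--dimensional vector
spaces. Their values lie in the closed affine subspaces of sections
equal to $1$ on $\Delta$. Such sections of $\M_n|_{(n+1)\Delta}$ are
opers in the ``shifted'' form of \cite{BB}. Rewriting them as
differential operators is an isomorphism of varieties, which has no
effect on finiteness.

We call $X$ {\em Brill--Noether general} if the Petri map
$$
\Ho(X,\Ll)\ot\Ho(X,\Ll^\vee)\longrightarrow\Ho(X,\Omega_X)
$$
is injective for all line bundles $\Ll$. By the K\"unneth formula, this
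map is restriction of sections of $\Ll\boxt\Ll^\vee$ to the diagonal.
Its kernel is therefore $\Ho(\XX,\M(\Ll)(-2\Delta))$.

\subsubsection{Theorem.}\label{main} (\cite{BB})
\begin{enumerate}
\item For every $X$, the morphism
$\Kl:\K_X(n)\sm\Theta\to\Ho(\XX,\M_n)$ is finite.
\item If $X$ is Brill--Noether general, the morphism
$\W:\K_X(n)\sm\Theta\to\Gamma(\M_n|_{(n+1)\Delta})$ is finite.
\end{enumerate}
In particular, in each case the image is closed and the map is finite
onto it.

\subsubsection{Reduction to arcs.}\label{reduction}
Put
$$
P=\{(\Ll_1,\dots,\Ll_n)\in(\Pg)^n\;\vert\;
\Ll_1\ot\cdots\ot\Ll_n\cong\Omega_X^{\frac n2}\},\qquad
U=P\cap(\Pg\sm\Theta)^n.
$$
Then $P$ is projective, $U$ is affine, and direct sum is a surjective
morphism $q:U\to\K_X(n)\sm\Theta$. A {\em boundary arc} is an arc $T$
with a morphism $T\to P$ under which the preimage of $U$ is $T\sm0$.
We use the valuative criterion in the following form: {\em a morphism
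$f$ from $\K_X(n)\sm\Theta$ to a vector space $V$ is finite if
$f\circ q$ has a pole at $0$ along every boundary arc.}

Indeed, the graph of $f\circ q$ is closed in $U\times V$. If its
closure in $P\times V$ had a further point, there would be an
irreducible curve in the closure through that point and meeting the
graph. Normalizing and shrinking the curve would give a boundary arc
with no pole. So the graph is closed in $P\times V$, and $f\circ q$ is
proper. It is finite because $U$ is affine. Since $q$ is surjective,
$f$ is also proper with finite fibers, that is, finite.

\subsubsection{Proof of (1).}\label{proof one}
Take a boundary arc $T$. Pulling back a Poincar\'e bundle gives line
bundles $\Ll_1,\dots,\Ll_n$ on $X\times T$. Write
$\s_{\Ll_i}=t^{-m_i}\sigma_i$ as in \lemref{pole}. All the $m_i$ are
nonnegative and at least one is positive, so $m=\sum m_i>0$. By
uniqueness, the Szeg\"o kernel of $\bigoplus\Ll_i$ is diagonal with
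entries $\s_{\Ll_i}$. Along the arc we thus have
\begin{equation}\label{product}
\Kl\,=\,t^{-m}\,\sigma_1\cdots\sigma_n,
\end{equation}
where $\sigma_1\cdots\sigma_n$ is a regular map $T\to\Ho(\XX,\M_n)$.
Its value $\sigma_1(0)\cdots\sigma_n(0)$ at $0$ is nonzero, because
$\XX$ is irreducible. So $\Kl$ has a pole at $0$. \qed

\subsubsection{Proof of (2).}\label{proof two}
Since the Petri map of $\Ll_i|_0$ is injective, the nonzero section
$\sigma_i(0)$ of $\M(\Ll_i|_0)$ vanishes to order at most one along
$\Delta$. Hence $\sigma_1(0)\cdots\sigma_n(0)$ vanishes to order at
most $n$, and its restriction to $(n+1)\Delta$ is nonzero. By
\eqref{product}, $\W$ has a pole at $0$. \qed

\section{Relations with theta functions.}\label{thetas}

It remains to justify what was said in the introduction about the
subprincipal symbol, and to prove the stronger form of
\thmref{main}(2).

\subsection{The logarithmic derivative of theta.}
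Choose a symplectic homology basis $A_j,B_j$, with normalized
differentials $\omega=(\omega_1,\dots,\omega_g)$. For
$e=(e^1,\dots,e^g)\in\C^g$, let $\Ll_e$ be the twist of $\Ohalf$ by
the flat line bundle with multipliers $1$ along $A_j$ and
$\exp(2\pi\sqrt{-1}\,e^j)$ along $B_j$. The map $e\mapsto\Ll_e$ is the
universal covering of $\Pg$. Let $\theta$ be Riemann's theta function
with the half--integer characteristic corresponding to $\Ohalf$, and
let $\mathsf E(x,y)$ be the prime form. We use two classical facts
(\cite[Chapters I and II]{Fay}): $\theta(e)=0$ exactly when
$\Ll_e\in\Theta$, and for all other $e$,
$$
\s_{\Ll_e}(x,y)\,=\,
\frac{\theta(e+\int_x^y\omega)}{\theta(e)\,\mathsf E(x,y)}\,.
$$

Fix a coordinate disc in $X$ and put $h=y-x$. On the disc we trivialize
$\Omega_X$ and $\Ohalf$ by the coordinate, and flat bundles by flat
frames. Then $\mathsf E(x,y)=h+O(h^3)$, so
\begin{equation}\label{expansion}
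h\,\s_{\Ll_e}=1+a(e)\,h+O(h^2),\qquad
a(e)=\sum_{j=1}^g\frac{\partial\log\theta}{\partial e^j}(e)\,\omega_j(x).
\end{equation}
Pair $\Ho(X,\Omega_X)$ with $\C^g$ by $\langle\omega_j,e\rangle=e^j$.
For a holomorphic germ $e(t)$ with $\theta(e(t))\not\equiv0$, the
chain rule gives
\begin{equation}\label{residue}
\on{Res}_{t=0}\,\langle a(e(t)),de(t)\rangle\,=\,
\on{ord}_{t=0}\theta(e(t)).
\end{equation}

\subsection{The subprincipal symbol.}
A point of $U$ can be written $(\Ll_{e_1},\dots,\Ll_{e_n})$ with
$\sum e_i=0$. By \eqref{expansion},
$$
h^n\,\Kl=1+\alpha h+O(h^2),\qquad
\alpha=\sum_{i=1}^n a(e_i)\in\Ho(X,\Omega_X).
$$
The space $\Op_n^\circ$ of $\text{SL}_n$--opers consists of the
sections $s$ of $\M_n|_{(n+1)\Delta}$ with $h^ns=1+O(h^2)$. Thus the
value of $\W$ lies in $\Op_n^\circ$ exactly when $\alpha=0$.

For $n=2$ this always holds, since $a$ is an odd function. For
$n\geq3$ it does not. Indeed, we may then choose $e_1,\dots,e_n$ with
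sum zero so that $\theta$ vanishes at $e_1$ and at none of the others.
Move $e_1$ off the zero set of $\theta$, and move $e_n$ to keep the
sum zero. By \eqref{residue} the term $a(e_1)$ has a pole, while the
other terms of $\alpha$ are regular.

The projection from opers to $\text{SL}_n$--opers described in
\cite{BB} divides by the parallel transport attached to $\alpha$.
Composing $\W$ with it gives
$$
\W^\circ\,=\,\exp\Big(-\int_x^y\alpha\Big)\cdot\W\,.
$$
This is a morphism, since $\alpha$ is read off from $\W|_{2\Delta}$
and the exponential is polynomial in $\alpha$ on $(n+1)\Delta$.

\subsubsection{Theorem.}\label{projected}
If $X$ is Brill--Noether general, the morphism
$\W^\circ:\K_X(n)\sm\Theta\to\Op_n^\circ$ is finite.

\subsubsection{}
Here the leading terms along an arc no longer decide the question. We
will need the following standard consequence of a theorem of Schur.

\subsubsection{Lemma.}\label{roots}
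The roots $\rho_1,\dots,\rho_n$ of $p(u)=\sum_{k=0}^n u^k/k!$ are
distinct and linearly independent over $\Q$.

\subsubsection{Proof.}
The roots are distinct because $p-p'=u^n/n!$ and $p(0)\neq0$. Schur's
theorem (\cite{Schur}, see also \cite{Coleman}) says that the Galois
group of $p$ over $\Q$ is the alternating group on the roots if $4$
divides $n$, and the symmetric group otherwise. It is therefore doubly
transitive. So a nonzero invariant subspace of $\Q^n$ contains either
$(1,\dots,1)$ or all vectors with sum zero. The space of rational
relations among the $\rho_i$ is invariant. It contains neither
$(1,\dots,1)$ nor $(1,-1,0,\dots,0)$, since $\sum\rho_i=-n$ and
$\rho_1\neq\rho_2$. Hence it is zero. \qed

\subsubsection{Proof of the theorem.}
By \secref{reduction}, we must rule out a boundary arc along which
$\W^\circ$ is regular at $0$. Lift such an arc to holomorphic germs
$e_i(t)$ with $\sum e_i(t)=0$, and put $a_i=a(e_i(t))$. Near $t=0$ the
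family $\Ll_{e_i(t)}$ is holomorphically isomorphic to the family
$\Ll_i$ of \secref{proof one}. So, with $r=\max m_i>0$, every
coefficient of $h\,\s_{\Ll_i}$ as a series in $h$ has a pole of order
at most $r$ in $t$. Put
$$
\beta_i=t^ra_i,\qquad \beta=t^r\alpha=\sum_i\beta_i .
$$
We regard these as elements of $F[[t]]$, where $F$ is the field of
meromorphic functions on the coordinate disc. If $m_i=r$, the local
expression of $\sigma_i(0)$ as a section of $\M(\Ll_i|_0)$ is
$\beta_i(0)h+O(h^2)$. In that case $\beta_i(0)\neq0$ by
\secref{proof two}.

For $2\leq k\leq n$, the coefficient of $h^k$ in
$$
\log(h^n\W^\circ)\,=\,\sum_i\log(h\,\s_{\Ll_i})-\int_x^y\alpha
$$
equals $(-1)^{k-1}k^{-1}\sum_i a_i^k$, plus terms with poles of order
at most $(k-1)r$. This coefficient is regular by assumption.
Multiplying by $t^{kr}$, we get $\sum_i\beta_i^k\equiv0$ modulo $t^r$.
For an indeterminate $u$ it follows that
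$\log\prod_i(1+\beta_iu)\equiv\beta u$ modulo $(t^r,u^{n+1})$, and so
\begin{equation}\label{factor}
\prod_{i=1}^n(1+\beta_iu)\,\equiv\,p(\beta u)\,=\,
\prod_{j=1}^n\Big(1-\frac{\beta u}{\rho_j}\Big)\pmod{t^r}.
\end{equation}

At $t=0$ the left side is not $1$, so $\beta(0)\neq0$. By unique
factorization in $F[u]$, we may number the roots so that
$\beta_i(0)=-\beta(0)/\rho_i$. In particular every $\beta_i$ is a unit.
Substitute $u=-1/\beta_i$ in \eqref{factor}. The left side vanishes.
The factors on the right with $j\neq i$ have constant term
$1-\rho_i/\rho_j\neq0$, so they are units. Hence
$\rho_i\beta_i+\beta\equiv0$ modulo $t^r$. In other words, the
one--form $\rho_ia_i+\alpha$ is regular at $t=0$.

Pair this form with $de_i$, take the residue at $t=0$, and sum over
$i$. The terms containing $\alpha$ cancel, because $\sum de_i=0$. By
\eqref{residue} we are left with
$$
\sum_{i=1}^n\rho_i\,\on{ord}_{t=0}\theta(e_i(t))\,=\,0.
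$$
On a boundary arc these orders are not all zero, which contradicts
\lemref{roots}. \qed

\end{document}
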